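\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

\title{\textsc{Rational Functions on the Roots of Unity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.} Let $f\in\C(x)$ be a rational function of degree $d$ which is not a monomial. We prove that $f$ sends at most $18d-4$ roots of unity to roots of unity. The case $d=1$ is the sharp bound $14$ that Fu obtained by a computer classification. For general $d$, the result improves the bound $22d$ of Beukers and Smyth. If only roots of unity of order not divisible by $4$ are counted, we obtain the bound $14d$, in which the constant is optimal. If $d\geq2$ and $3$ is unramified in the field of coefficients, we obtain the bound $16d-4$ for all roots of unity, which is sharp for $d=2$.

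\textbf{Keywords.} Roots of unity $\cdot$ Rational functions $\cdot$ Torsion points on curves

\textbf{Mathematics Subject Classification.} 11R18 $\cdot$ 11D72 $\cdot$ 11G30
\end{quote}

\section{Introduction and statements of the main results}

Write $\mu_{\infty}$ for the group of all complex roots of unity, $\mu_n$ for its subgroup of order $n$, and $\zeta_n=\exp(2\pi i/n)$.

\begin{defn}
For $f\in\C(x)$, let
\[
\cZ(f):=\{\zeta\in\mu_\infty:f(\zeta)\in\mu_\infty\}.
\]
Let $\cZ'(f)$ consist of those $\zeta\in\cZ(f)$ for which neither $\zeta$ nor $f(\zeta)$ has order divisible by $4$. We call $f$ trivial if $f=cx^k$ with $c\in\C$ and $k\in\mathbb{Z}$.
\end{defn}

\begin{example}\label{ex}$ $
\begin{itemize}
\item If $f$ is trivial, then $\cZ(f)$ is either empty or all of $\mu_\infty$.
\item Rotation: $|\cZ(\eta f(\xi x))|=|\cZ(f)|$ for $\xi,\eta\in\mu_\infty$.
\item Pullback: $|\cZ(f(x^k))|=k|\cZ(f)|$ for $k\geq1$.
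\item Let $\varphi=(1+\sqrt5)/2$ and $\gamma(x)=(\varphi x-1)/(\varphi-x)$. Then $\gamma(\zeta_{30}^a)=\zeta_{30}^b$ for the $14$ pairs
\[
(a,b)=(0,0),\ (15,15),\ \pm(1,4),\ \pm(2,7),\ \pm(3,9),\ \pm(6,12),\ \pm(8,13),\ \pm(11,14).
\]
Up to rotation, this is the first configuration of \cite[Theorem 3]{Fu}.
\end{itemize}
\end{example}

For nontrivial $f$, the set $\cZ(f)$ is finite by a theorem of Ihara, Serre, and Tate \cite{La}. Fu \cite[Theorem 3]{Fu} showed that its maximal size in degree one is $14$. His proof rests on a computer classification of the projectively equivalent quadruples of roots of unity.

In higher degree, the known estimates come from the work of Ruppert \cite{Ru} and of Beukers and Smyth \cite{BS} on torsion points of plane curves. By \cite{BS}, a curve with finitely many such points has at most $22V$ of them, where $V$ is the area of its Newton polygon. For $f$ of degree $d$, this gives $|\cZ(f)|\leq22d$. The same method gives $20d-2$ once the intersection points outside $(\C^\times)^2$ are discarded. In this way Hubbard \cite{Hu} obtained the bound $18$ for $d=1$ without a computer.

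Our main result extends Fu's bound to every degree and lowers the coefficient of $d$.

\begin{thm}\label{main}
If $f\in\C(x)$ is nontrivial of degree $d$, then $|\cZ(f)|\leq18d-4$.
\end{thm}

The function $\gamma(x^d)$ shows that no bound can be smaller than $14d$. The main step towards Theorem \ref{main} is to reach this value for $\cZ'(f)$, which for $f=\gamma$ already contains all $14$ points.

\begin{thm}\label{sharp}
If $f\in\C(x)$ is nontrivial of degree $d$, then $|\cZ'(f)|\leq14d$. In particular, if $4\nmid n$, then $f$ sends at most $14d$ elements of $\mu_n$ into $\mu_n$. Equality holds for $f=\gamma(x^d)$ and $n=30d$ whenever $d$ is odd.
\end{thm}

Theorem \ref{main} can be improved further over many fields, among them $\Q$ and $\Q(\sqrt5)$.

\begin{thm}\label{unram}
Let $K$ be a number field in which $3$ is unramified. If $f\in K(x)$ is nontrivial of degree $d$, then
\[
|\cZ(f)|\leq\max\{14d,\,16d-4\}.
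\]
In particular, the maximum over all such $K$ and $f$ with $d=2$ is $28$, attained by $\gamma(x^2)$.
\end{thm}

We expect that $|\cZ(f)|\leq14d$ for every nontrivial $f$, but we do not prove this. Section \ref{compare} describes the cases that remain.

Section \ref{prelim} contains some standard reductions. Theorems \ref{sharp}, \ref{main}, and \ref{unram} are proved in Sections \ref{secsharp}, \ref{secmain}, and \ref{secunram}. As in \cite{Ru,BS}, we use Galois conjugation to find equations satisfied by the elements of $\cZ(f)$. We also use the Graeffe transform, a familiar tool for detecting cyclotomic factors \cite{BD}. The new point is that a combination of the equations with their Graeffe transforms has smaller degree than their product. The proofs use neither a computer nor the classification in \cite{Fu}.

\section{Preliminaries}\label{prelim}

\subsection{Cyclotomic fields}

For a prime $\ell$, let $\mu_{(\ell)}$ be the group of roots of unity of order prime to $\ell$, and let $L_\ell=\Q(\mu_{(\ell)})$. We use the following standard facts.
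\begin{itemize}
\item The fields $L_\ell$ and $\Q(\zeta_{\ell^m})$ are linearly disjoint over $\Q$.
\item The roots of unity in $L_\ell(\zeta_{\ell^m})$ form the group $\pm\mu_{(\ell)}\mu_{\ell^m}$.
\item An abelian number field in which $\ell$ is unramified is contained in $L_\ell$.
\end{itemize}
Let $\sigma_\ell$ be an automorphism of $\overline{\Q}$ which raises the elements of $\mu_{(\ell)}$ to the $\ell$-th power and fixes the roots of unity of $\ell$-power order. For an automorphism $\tau$, we write $f^\tau$ for the result of applying $\tau$ to the coefficients of $f$.

\subsection{Normalization}

\begin{lem}\label{field}
Let $f\in\C(x)$ have degree $d$, and let $F\subseteq\overline{\Q}$ be a field which contains $\zeta$ and $f(\zeta)$ for more than $2d$ elements $\zeta\in\cZ(f)$. Then $f\in F(x)$ and $f(x)\overline f(1/x)=1$.
\end{lem}

\begin{proof}
Two different rational functions of degree at most $d$ agree at no more than $2d$ points. At the given points, $f$ agrees with $1/\overline f(1/x)$, and with $f^\tau$ for every $\tau\in\textup{Aut}(\C/F)$.
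\end{proof}

In proving the three theorems we may assume $|\cZ(f)|>2d$, so that Lemma \ref{field} applies with $F=\Q(\mu_\infty)$. Then $k:=\ord_0f=-\ord_\infty f$. The function $x^{-k}f$ is nontrivial of degree $d-|k|$, and it has the same sets $\cZ$ and $\cZ'$ as $f$. Since our bounds increase with $d$, we may assume that $f$ is normalized in the following sense.

\begin{defn}
A function $f\in\Q(\mu_\infty)(x)$ of degree $d\geq1$ is normalized if $f(x)\overline f(1/x)=1$ and $f=Q/P$, where $P$ and $Q$ are coprime polynomials of degree exactly $d$ with nonzero constant terms. We take $P$ monic.
\end{defn}

For a normalized function, the map $a\mapsto1/\overline a$ exchanges zeros and poles and preserves multiplicities.

\begin{lem}\label{nonzero}
Let $f$ be normalized, $\tau\in\textup{Gal}(\overline\Q/\Q)$, and $m\geq2$. Then $f(x)^m\neq\pm f^\tau(\pm x^m)$ as rational functions, for every choice of signs.
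\end{lem}

\begin{proof}
Let $v\geq1$ be the largest multiplicity of a zero of $f$. The largest multiplicity of a zero is $mv$ on the left and $v$ on the right.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

By Lemma \ref{field}, we may assume that $f=Q/P$ is normalized and belongs to $L_2(x)$. Put $\sigma=\sigma_2$. The letters $e$ and $\varepsilon$ denote signs $\pm1$. Let
\[
T_e:=\{\xi^2:\xi\in\mu_{(2)},\ f(e\xi)\in\pm\mu_{(2)}\}.
\]
Squaring permutes $\mu_{(2)}$, so $|\cZ'(f)|=|T_+|+|T_-|$.

Write $X=x^2$, and define polynomials in $X$ by
\begin{gather*}
M=P(x)P(-x),\qquad N=Q(x)Q(-x),\qquad S=Q(x)^2P(-x)^2+Q(-x)^2P(x)^2,\\
p_e=P^\sigma(eX),\qquad q_e=Q^\sigma(eX),\qquad D_e=P^{\sigma^2}(eX^2),\qquad C_e=Q^{\sigma^2}(eX^2).
\end{gather*}
Here $M,N,p_e,q_e$ have degree $d$, and $S,C_e,D_e$ have degree $2d$. Put
\[
B_e=q_e^2M^2+p_e^2N^2,\qquad G_{e,\varepsilon}=B_e-\varepsilon p_eq_eS,\qquad H_{e,\varepsilon}=p_e^2C_e-\varepsilon q_e^2D_e.
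\]
The polynomial $G_{e,\varepsilon}$ is a Graeffe transform:
\begin{equation}\label{graeffe}
G_{e,\varepsilon}(X)=\bigl(q_e(X)P(x)^2-\varepsilon p_e(X)Q(x)^2\bigr)\bigl(q_e(X)P(-x)^2-\varepsilon p_e(X)Q(-x)^2\bigr).
\end{equation}
By Lemma \ref{nonzero}, applied to $f$ and $f^\sigma$, none of the $G_{e,\varepsilon}$ and $H_{e,\varepsilon}$ is zero. Finally, put
\[
U_e=p_eB_eC_e-q_e^3SD_e,\qquad V_e=q_eB_eD_e-p_e^3SC_e.
\]
Multiplying out gives the basic identity
\begin{equation}\label{basic}
G_{e,\varepsilon}H_{e,-\varepsilon}=p_eU_e+\varepsilon q_eV_e.
\end{equation}

\begin{prop}\label{seven}
The polynomials $U_e$ and $V_e$ have degree at most $7d$, are not both zero, and vanish on $T_e$.
\end{prop}

\begin{proof}
The degree bound follows from $\deg B_e\leq4d$. The left side of (\ref{basic}) is nonzero, which gives the second assertion.

Let $\xi^2\in T_e$ with $\xi\in\mu_{(2)}$, and write $f(e\xi)=\varepsilon\eta$ with $\eta\in\mu_{(2)}$. Applying $\sigma$ and $\sigma^2$, we find
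\[
f^\sigma(e\xi^2)=\varepsilon\eta^2=\varepsilon f(e\xi)^2,\qquad f^{\sigma^2}(e\xi^4)=\varepsilon\eta^4=\varepsilon f^\sigma(e\xi^2)^2.
\]
The first equation and (\ref{graeffe}) give $G_{e,\varepsilon}(\xi^2)=0$. The second gives $H_{e,\varepsilon}(\xi^2)=0$. Whatever the sign $\varepsilon$ is, both $G_{e,+}H_{e,-}$ and $G_{e,-}H_{e,+}$ therefore vanish at $\xi^2$. By (\ref{basic}), so do $p_eU_e$ and $q_eV_e$. Since $q_e/p_e$ takes the value $\varepsilon\eta^2$ there, the coprime polynomials $p_e$ and $q_e$ do not vanish at $\xi^2$.
\end{proof}

Hence $|T_e|\leq7d$ for each $e$, and $|\cZ'(f)|\leq14d$. The assertion about equality follows from Example \ref{ex}. This proves Theorem \ref{sharp}.

\section{Proof of Theorem \ref{main}}\label{secmain}

We use induction on $d$, and assume that $f=Q/P$ is normalized. If $f(x)=g(x^2)$, then $|\cZ(f)|=2|\cZ(g)|\leq18d-8$. So assume $f(-x)\neq f(x)$. As $f(0)\in\C^\times$, we also have $f(-x)\neq-f(x)$. Thus
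\[
W(x):=Q(x)^2P(-x)^2-Q(-x)^2P(x)^2
\]
is a nonzero odd polynomial. It has at most $4d-2$ nonzero roots, counted with multiplicity.

\subsection{Reduction to the field $L_2$}

This step follows \cite{BS}. Let $F_m=L_2(\zeta_{2^m})$, so that $F_1=L_2$. For $m\geq2$, let $\tau_m$ be the nontrivial automorphism of $F_m/F_{m-1}$. It fixes the roots of unity in $F_{m-1}$ and negates the other roots of unity in $F_m$.

\begin{lem}\label{minus}
Suppose that $f\in F_m(x)$ with $m\geq1$, and that $\zeta\in\cZ(f)\setminus F_m$. Then $-\zeta$ is conjugate to $\zeta$ over $F_m$, and $f(-\zeta)=\pm f(\zeta)$. In particular, $W(\zeta)=0$.
\end{lem}

\begin{proof}
We have $F_m(\zeta)=F_n$ for some $n>m$. Apply $\tau_n$ to $\zeta$ and $f(\zeta)$.
\end{proof}

Replace $f$ by a rotation $\eta f(\xi x)$ which belongs to $F_m(x)$ with $m\geq1$ as small as possible. Suppose that $m\geq2$. Each $\zeta\in\cZ(f)\cap F_m$ satisfies one of the four equations
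\[
f^{\tau_m}(ex)=\varepsilon f(x).
\]
None of these holds identically. Otherwise, choosing $\xi,\eta\in\{1,\zeta_{2^m}\}$ with $\tau_m(\xi)=e\xi$ and $\tau_m(\eta)=\varepsilon\eta$, we would get $\eta f(\xi x)\in F_{m-1}(x)$. Each equation thus accounts for at most $2d$ points. Together with Lemma \ref{minus}, this gives $|\cZ(f)|\leq8d+(4d-2)\leq18d-4$.

We are left with $f\in L_2(x)$. Then $\cZ(f)$ is the disjoint union of $\cZ'(f)$ and
\[
\cZ''(f):=\{\zeta\in\cZ(f):\text{the order of }\zeta\text{ is divisible by }4\}.
\]
By Lemma \ref{minus}, $|\cZ''(f)|$ is even and at most $4d-2$. By Theorem \ref{sharp}, $|\cZ'(f)|\leq14d$. So Theorem \ref{main} can fail only if
\begin{equation}\label{extreme}
|\cZ'(f)|\geq14d-1\quad\text{and}\quad|\cZ''(f)|=4d-2.
\end{equation}

\subsection{The extreme case}

We assume (\ref{extreme}) and derive a contradiction, keeping the notation of Section \ref{secsharp}.

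\begin{lem}\label{prop}
There are constants $(a,b)\neq(0,0)$ and nonzero polynomials $E_+,E_-$, all of whose roots lie in $L_2$, such that
\begin{equation}\label{factor}
G_{e,\varepsilon}H_{e,-\varepsilon}=E_e\cdot(ap_e+\varepsilon bq_e)\quad\text{for all }e,\varepsilon.
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi_e=\prod_{t\in T_e}(X-t)$ and $\Delta=U_+V_--U_-V_+$. By the definitions of $U_e$ and $V_e$, their coefficients of $X^0$ and of $X^{7d}$ do not depend on $e$. Hence $\Delta(0)=0$ and $\deg\Delta<14d$. By Proposition \ref{seven}, $\Delta$ is divisible by $X\Psi_+\Psi_-$, which has degree at least $14d$. Therefore $\Delta=0$.

For one sign $e$ we have $|T_e|=7d$, so $(U_e,V_e)=(a\Psi_e,b\Psi_e)$ with $a,b\in L_2$ not both zero. Put $E_e=\Psi_e$. Since $\Delta=0$, we also have $(U_{-e},V_{-e})=(aE_{-e},bE_{-e})$ for a nonzero $E_{-e}\in L_2[X]$. The quotient $E_{-e}/\Psi_{-e}$ is a polynomial of degree at most one, so all roots of $E_{-e}$ lie in $L_2$. Now use (\ref{basic}).
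\end{proof}

By (\ref{extreme}), the nonzero roots of $W$ are simple and form the set $\cZ''(f)$. Applying $\sigma$, we see that the nonzero roots of $W^\sigma$ are simple and form the set $\cZ''(f^\sigma)$. Among them choose $\theta$ whose order has the smallest $2$-adic valuation. Put
\[
z_e=f^\sigma(e\theta)=q_e(\theta)/p_e(\theta).
\]
These are roots of unity, and $z_-=\pm z_+$. Since $\theta\notin L_2$, we have $E_e(\theta)\neq0$.

\begin{lem}\label{Gnonzero}
We have $G_{e,\varepsilon}(\theta)\neq0$ for all $e,\varepsilon$.
\end{lem}

\begin{proof}
Suppose $G_{e,\varepsilon}(\theta)=0$. By (\ref{graeffe}), some square root $x_0$ of $\theta$ satisfies $f(x_0)^2=\varepsilon z_e$. Then $x_0\in\cZ''(f)$, and Lemma \ref{minus} gives $f(-x_0)^2=f(x_0)^2$. So both factors in (\ref{graeffe}) vanish at $x_0$, and $\theta$ is a multiple root of $G_{e,\varepsilon}$.

By (\ref{factor}), $\theta$ is a multiple root of $ap_e+\varepsilon bq_e$. As $p_e(\theta)\neq0$, this forces $b\neq0$ and $(f^\sigma)'(e\theta)=0$. Since $\theta$ and $-\theta$ are conjugate over $L_2$, the derivative of $f^\sigma$ vanishes at both of them. Hence $\theta$ is a multiple zero of $f^\sigma(X)^2-f^\sigma(-X)^2$. This is impossible, because $\theta$ is a simple root of $W^\sigma$.
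\end{proof}

Define
\[
\lambda(z)=\frac{a+bz}{M(\theta)^2z^2-S(\theta)z+N(\theta)^2}.
\]
At $z=\varepsilon z_e$, the denominator is $G_{e,\varepsilon}(\theta)/p_e(\theta)^2$, which is nonzero by Lemma \ref{Gnonzero}. Evaluating (\ref{factor}) at $\theta$ gives
\[
C_e(\theta)+\varepsilon z_e^2D_e(\theta)=c_e\lambda(\varepsilon z_e),\qquad\text{where }c_e=E_e(\theta)/p_e(\theta)^3.
\]
Consequently,
\[
C_e(\theta)=c_e\,\frac{\lambda(z_e)+\lambda(-z_e)}{2},\qquad D_e(\theta)=c_e\,\frac{\lambda(z_e)-\lambda(-z_e)}{2z_e^2}.
\]
Because $z_-=\pm z_+$, the squares of the two fractions do not depend on $e$. It follows that
\[
W^{\sigma^2}(\theta^2)=C_+(\theta)^2D_-(\theta)^2-C_-(\theta)^2D_+(\theta)^2=0.
\]
So $\sigma^{-1}(\theta^2)$ is a nonzero root of $W^\sigma$ whose order is half the order of $\theta$. This contradicts the choice of $\theta$ and proves Theorem \ref{main}.

\section{Proof of Theorem \ref{unram}}\label{secunram}

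Assume again that $f=Q/P$ is normalized. The coefficients of $P$ and $Q$ lie in $K\cap\Q(\mu_\infty)\subseteq L_3$. If $f(x)=g(x^3)$, the result follows by induction on $d$, so we exclude this case.

We now discard the notation of Sections \ref{secsharp} and \ref{secmain}. Put $\omega=\zeta_3$, $\sigma=\sigma_3$, and $X=x^3$. For $F\in\C(x)$, write
\[
F_i(x)=F(\omega^ix),\qquad\Tr F=F_0+F_1+F_2,\qquad\Nm F=F_0F_1F_2.
\]
The last two are functions of $X$. If $F$ is a polynomial, the roots of $\Nm F$ are the cubes of the roots of $F$.

Let $\Gamma=\gcd(Q_1,Q_2)$ and $\Pi=\gcd(P_1,P_2)$, both monic. By the symmetry $a\mapsto1/\overline a$, they have the same degree $\delta$. The function
\[
R:=\frac{f_1}{f_2}=\frac AB,\qquad\text{where }A=\frac{Q_1P_2}{\Gamma\Pi}\text{ and }B=\frac{Q_2P_1}{\Gamma\Pi},
\]
satisfies $R(0)=R(\infty)=1$. It is nonconstant, since $f$ is not a function of $x^3$. The polynomials $A$ and $B$ are coprime of degree $r=2d-2\delta$, and $\Nm A=\Nm B$. Since $R(x)\overline R(1/x)=1$, the function $R-1$ vanishes to the same order $\kappa\geq1$ at $0$ and at $\infty$. Hence
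\begin{equation}\label{omega}
\Omega:=\{x\in\C^\times:R(x)^3=1\}\quad\text{satisfies}\quad|\Omega|\leq6d-2\kappa.
\end{equation}

\subsection{The three types of points}

Split $\cZ(f)$ into $\cZ_1$, $\cZ_3$, and $\cZ_9$, according to whether the $3$-part of the order is $1$, $3$, or at least $9$.
\begin{itemize}
\item If $\zeta\in\cZ_1$, then $f(\zeta)\in\mu_{(3)}$, so $f^\sigma(\zeta^3)=f(\zeta)^3$. By Lemma \ref{nonzero}, $|\cZ_1|\leq6d$.
\item Let $T=\{\xi\in\mu_{(3)}:\omega\xi\in\cZ(f)\}$. For $\xi\in T$, conjugating over $L_3$ and applying $\sigma$, we find $t\in\mu_3$ and $\eta\in\mu_{(3)}$ with
\begin{equation}\label{node}
f(\omega\xi)=t\eta,\qquad f(\omega^2\xi)=t^2\eta,\qquad f^\sigma(\omega^2\xi^3)=t^2\eta^3.
\end{equation}
Thus $\cZ_3=\omega T\cup\omega^2T$ and $T\subseteq\Omega$.
\item If $\zeta\in\cZ_9$, then the automorphisms of $L_3(\zeta)/L_3(\zeta^3)$ send $\zeta$ to $\zeta$, $\omega\zeta$, and $\omega^2\zeta$, and they multiply $f(\zeta)$ by elements of $\mu_3$. Thus $\omega\cZ_9=\cZ_9$ and $\cZ_9\subseteq\Omega$.
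\end{itemize}
Altogether,
\begin{equation}\label{count}
|\cZ(f)|\leq6d+2|T|+|\cZ_9|\quad\text{and}\quad|T|+|\cZ_9|\leq6d-2\kappa.
\end{equation}

Let $E=\Tr(AB_1B_2)$ and $E'=\Tr(BA_1A_2)$. These are polynomials in $X$ of degree $r$, and
\begin{equation}\label{norm}
\Nm(A-sB)=s^2E-sE'\quad\text{for }s\in\mu_3.
\end{equation}
Consider
\[
\Lambda(X):=A^\sigma(X)E(X)-B^\sigma(X)E'(X).
\]
If $\xi\in T$ and $s=R(\xi)$, then $A^\sigma(\xi^3)=sB^\sigma(\xi^3)$, while (\ref{norm}) gives $E'(\xi^3)=sE(\xi^3)$. Hence $\Lambda(\xi^3)=0$. The polynomials $A$ and $B$ have the same constant term and the same leading coefficient, and so do $E$ and $E'$. Hence $\Lambda(0)=0$ and $\deg\Lambda<2r$.

If $\Lambda\neq0$, it follows that $|T|\leq4d-2$, and (\ref{count}) gives
\[
|\cZ(f)|\leq6d+(4d-2)+(6d-2)=16d-4.
\]

From now on, suppose that $\Lambda=0$. Then $E=cB^\sigma$ and $E'=cA^\sigma$ for a constant $c\neq0$. By (\ref{norm}), $\Nm(A-sB)=-cs(A^\sigma-sB^\sigma)$. So cubing maps $\Omega$ onto the set $\sigma(\Omega)$, which has the same size. Therefore
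\begin{equation}\label{inj}
\Omega\cap\omega\Omega=\varnothing,\qquad\cZ_9=\varnothing,\qquad|\cZ(f)|\leq6d+2|T|.
\end{equation}
Put
\[
n=\Nm f,\qquad y=f^\sigma(\omega^2X),\qquad u=\frac{f^3}{n}=\frac{f_0^2}{f_1f_2},\qquad k=\frac ny\Tr R,\qquad k'=\frac yn\Tr(1/R).
\]
From $\Tr R=cB^\sigma(X)/\Nm B$ and $\Tr(1/R)=cA^\sigma(X)/\Nm B$, we get
\begin{equation}\label{kk}
k=c\,\frac{\Nm(\Gamma\Pi)}{(\Nm P)^2}\left(\frac{P_1P_2}{\Gamma\Pi}\right)^{\sigma}(X),\qquad
k'=c\,\frac{\Nm(\Gamma\Pi)}{(\Nm Q)^2}\left(\frac{Q_1Q_2}{\Gamma\Pi}\right)^{\sigma}(X).
\end{equation}
By (\ref{inj}), it is enough to prove $|T|\leq5d-2$ when $\delta\geq1$, and $|T|\leq4d$ when $\delta=0$.

\subsection{$\Lambda=0$ and $\delta\geq1$}

Consider the following function of $x$:
\begin{equation}\label{phi}
\Phi:=k-1-\frac1u-\frac1{u^2}=\frac{f_0f_1^2+f_1f_2^2+f_2f_0^2}{y}-1-\frac{f_1f_2}{f_0^2}-\frac{f_1^2f_2^2}{f_0^4}.
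\end{equation}
It is not zero. Otherwise $1/u_0,1/u_1,1/u_2$ would be roots of one quadratic polynomial over $\C(X)$. Two of them would coincide, and $R^3=u_1/u_2$ would be constant.

The polynomial
\[
D(x)=\Gamma^\sigma(x^3)\cdot\frac{(P_0P_1P_2)^2}{\Pi_1\Pi_2}\cdot\frac{Q_0^4}{(\Gamma_1\Gamma_2)^2}
\]
has degree $10d-3\delta$. By (\ref{kk}), $Dk$ is a polynomial. Up to constants, $\Gamma_1=\gcd(Q_2,Q_0)$ and $\Gamma_2=\gcd(Q_0,Q_1)$, and similarly for $\Pi$. So the reduced denominator of $1/u=Q_1Q_2P_0^2/(P_1P_2Q_0^2)$ divides $P_1P_2Q_0^2/(\Pi_1\Pi_2\Gamma_1\Gamma_2)$, whose square divides $D$. Since $\Phi(\infty)$ is finite, $D\Phi$ is a nonzero polynomial of degree at most $10d-3\delta$.

Let $\xi\in T$. At $x=\omega\xi$ we have $(f_0,f_1,y)=(t\eta,t^2\eta,t^2\eta^3)$ by (\ref{node}). If the right side of (\ref{phi}) is written as a quadratic polynomial in $f_2$, then all three coefficients vanish at this point. Moreover, $Df_2$ and $Df_2^2$ are regular there, because $\Pi_1$ and $\Pi_2$ divide $P_0$ and $P_0(\omega\xi)\neq0$. Hence $D\Phi$ vanishes at $\omega\xi$. At $x=\omega^2\xi$ we have $(f_0,f_2,y)=(t^2\eta,t\eta,t^2\eta^3)$, and the same argument applies with $f_1$ in place of $f_2$.

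Therefore $2|T|\leq10d-3\delta\leq10d-3$, and so $|T|\leq5d-2$.

\subsection{$\Lambda=0$ and $\delta=0$}

Put $\alpha=\Tr u$ and $\beta=\Tr(1/u)$. Then $u_0u_1u_2=1$ and $kk'=\Tr R\cdot\Tr(1/R)=\alpha+\beta+3$. Define
\[
J:=k(\beta^2-3\alpha)+k'(\alpha^2-3\beta)-(2\alpha^2+\alpha\beta+2\beta^2-6\alpha-6\beta-9).
\]

\begin{lem}
If $J\neq0$, then $|T|\leq4d$.
\end{lem}

\begin{proof}
By (\ref{kk}), the denominators of $k$ and $k'$ divide $(\Nm P)^2$ and $(\Nm Q)^2$. Those of $\alpha$ and $\beta$ divide $(\Nm P)^2\Nm Q$ and $\Nm P\,(\Nm Q)^2$. All four functions are finite at $\infty$. Hence $\Nm(PQ)^4J$ is a nonzero polynomial in $X$ of degree at most $8d$. We show that it has a multiple root at $\xi^3$ for each $\xi\in T$.

Through the definitions of $k,k',\alpha,\beta$, regard $J$ as a Laurent polynomial in four independent variables $f_0,f_1,f_2,y$. The exponents of $f_0$ lie between $-4$ and $4$. We claim that $J$ and its first derivatives vanish whenever $(f_1,f_2,y)=(t\eta,t^2\eta,t^2\eta^3)$, for any $f_0\neq0$.

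The substitution $(f_1,f_2,y)\mapsto(tf_1,t^2f_2,t^2y)$ fixes $k,k',\alpha,\beta$, so we may take $t=1$. On the hyperplane $f_1=f_2$, put $\rho=f_0/f_1$ and $z=f_1^3/y$. There we have
\begin{gather*}
\Tr R=\Tr(1/R)=\rho+1+\rho^{-1},\qquad n/y=\rho z,\qquad\alpha=\rho^2+2\rho^{-1},\qquad\beta=\rho^{-2}+2\rho,\\
\rho(\beta^2-3\alpha)=\rho^{-1}(\alpha^2-3\beta)=\rho^3-2+\rho^{-3},
\end{gather*}
and substitution gives
\[
J=(\rho+1+\rho^{-1})(\rho^3-2+\rho^{-3})(z-2+z^{-1}).
\]
So $J$ and its derivatives along the hyperplane vanish at $z=1$. Exchanging $f_1$ and $f_2$ fixes $n,\alpha,\beta$ and exchanges $\Tr R$ with $\Tr(1/R)$. The difference between $J$ and its image under this exchange is therefore
\[
\bigl(\Tr R-\Tr(1/R)\bigr)\left(\frac ny(\beta^2-3\alpha)-\frac yn(\alpha^2-3\beta)\right).
\]
Both factors vanish when $f_1=f_2$ and $z=1$. Hence $\partial J/\partial f_1-\partial J/\partial f_2$ vanishes there too, which proves the claim.

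Now write $J=\sum_{|j|\leq4}a_j(f_1,f_2,y)f_0^j$ and return to functions of $x$. By the claim and (\ref{node}), every $a_j(f_1,f_2,y)$ vanishes to order at least two at $x=\xi$. Since $\Nm(PQ)^4f_0^j$ is a polynomial for $|j|\leq4$, the lemma follows.
\end{proof}

\begin{lem}\label{binomial}
If $J=0$, then there are $c_1,c_2\in\C^\times$ and $1\leq m\leq2\kappa$ such that $Q$ divides $x^m-c_1$ and $P$ divides $x^m-c_2$.
\end{lem}

\begin{proof}
The functions $u_0,u_1,u_2$ are distinct, and they are the roots of $Y^3-\alpha Y^2+\beta Y-1$. Its discriminant is $\Delta=\alpha^2\beta^2-4\alpha^3-4\beta^3+18\alpha\beta-27$. Put
\[
w=\frac{2u^2+(k-\alpha-1)u-1}{(u-u_1)(u-u_2)}.
\]
Lagrange interpolation gives $\Tr w=2$. Since $(u_1-u_2)^2=(\alpha-u)^2-4/u$, Newton's identities show that the values of $\Tr(u^j(u_1-u_2)^2)$ for $j=0,\dots,4$ are
\[
2\alpha^2-6\beta,\quad\alpha\beta-9,\quad2\beta^2-6\alpha,\quad\alpha\beta^2-4\alpha^2+3\beta,\quad\alpha^2\beta^2-4\alpha^3-2\beta^3+10\alpha\beta-9.
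\]
Expanding the square of the numerator of $w$ and using $kk'=\alpha+\beta+3$, we obtain
\[
\Delta\cdot\Tr(w^2)=2\Delta+2kJ.
\]
Thus $\Tr(w^2)=2$. It follows that the product of $v:=-(w_0+\omega w_1+\omega^2w_2)$ and $-(w_0+\omega^2w_1+\omega w_2)$ is $1$. Hence
\begin{equation}\label{v}
3w=-\frac{(v-1)^2}{v},\qquad v(\omega x)=\omega^2v(x).
\end{equation}
In particular, all three $w_i$ have a pole at every zero and every pole of $v$.

We check that at each $x_0\in\C^\times$ some $w_i$ is regular. Since $\delta=0$, at most one of $f_0,f_1,f_2$ has a zero at $x_0$, and at most one has a pole. Let $b\geq0$ and $a\geq0$ be the orders of this zero and this pole. The orders of $u_0,u_1,u_2$ at $x_0$ are then $-2a-b$, $a-b$, and $a+2b$, in some arrangement. By (\ref{kk}), $k$ has order at least $-2a$.
\begin{itemize}
\item Suppose $a=b=0$. The values $u_i(x_0)$ are not all equal, for otherwise $x_0$ and $\omega x_0$ would lie in $\Omega$, contrary to (\ref{inj}). So some $u_i(x_0)$ differs from the other two, and $w_i$ is regular.
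\item Suppose $a>0=b$, and let $f_i$ have the pole. The denominator of $w_i$ has order $-4a$, and the numerator has order at least $-4a$. So $w_i$ is regular.
\item Suppose $b>0$, and let $f_i$ have the zero. Then $u_i$ has order $a+2b$, larger than the other two orders. The denominator of $w_i$ has order $-a-2b$, and the numerator has order at least $\min\{0,b-a\}\geq-a$. So $w_i$ vanishes to order at least $2b$.
\end{itemize}
Thus $v$ has no zero or pole in $\C^\times$. By (\ref{v}) it is not constant, so it is a constant multiple of $x^{\pm m}$ with $m\geq1$.

By the third case and (\ref{v}), a zero of $f$ of order $b$ is a zero of $v-1$ of order at least $b$. Hence $Q$ divides some $x^m-c_1$, and by the symmetry $a\mapsto1/\overline a$, $P$ divides some $x^m-c_2$. Finally, at $x=0$ the numerator of $w$ is regular, and each difference $u_i-u_j$ vanishes to order exactly $\kappa$. By (\ref{v}), $w$ has a pole of order $m$ there, so $m\leq2\kappa$.
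\end{proof}

Suppose that $J=0$ and $\kappa<d$. In Lemma \ref{binomial} we then have $m\geq d>\kappa$. The function
\[
h=\frac{(x^m-c_1)/Q}{(x^m-c_2)/P}
\]
has degree at most $m-d$. The function $Rh_1/h_2-1$ vanishes to order at least $m$ at $0$ and at $\infty$, so $h_1/h_2-1$ vanishes to order exactly $\kappa$ at both points. This gives
\[
2\kappa\leq\deg(h_1/h_2)\leq2(m-d)\leq4\kappa-2d,
\]
which contradicts $\kappa<d$. Hence $J=0$ implies $\kappa\geq d$, and (\ref{omega}) yields $|T|\leq4d$. The proof of Theorem \ref{unram} is complete.

\subsection{Comparison of the primes $2$ and $3$}\label{compare}

Both arguments fall short of $14d$ mainly because of the points whose order is divisible by the square of the prime. At the prime $2$, the points of order divisible by $4$ are counted separately and add up to $4d-2$ to the estimate. At the prime $3$, the excess over $14d$ comes from $\cZ_9$ and from the case $\Lambda=0$, $\delta\geq1$. For the best constant
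\[
\mathfrak{c}=\sup\{|\cZ(f)|/\deg f:f\in\C(x)\text{ nontrivial}\},
\]
we have proved $14\leq\mathfrak{c}\leq18$. The corresponding constant for $\cZ'(f)$ is exactly $14$. Whether $\mathfrak{c}=14$ remains open.

\end{document}
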